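\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linktocpage,citecolor=purple,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Var}{Var}

\title{The Gaussian heuristic for lattice bases}
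\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in any norm, a random lattice of large rank has a basis whose vectors are all asymptotically as short as its shortest vector. In particular, most lattices have a basis of Voronoi relevant vectors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A symmetric convex body $K\subset\RR^n$ attaches two kinds of invariants to a lattice $L\subset \RR^n$. The \emph{successive minimum} $\lambda_i(K,L)$ is the least $t$ for which $tK$ contains $i$ linearly independent vectors of $L$. The \emph{basis length} $b(K,L)$ is the least $t$ for which $tK$ contains a basis of $L$. For $n\geq 2$ they satisfy
\begin{equation}
\lambda_1(K,L)\leq\cdots\leq\lambda_n(K,L)\leq b(K,L)\leq \frac n2\,\lambda_n(K,L),
\label{eq:classical}
\end{equation}
and for the Euclidean ball the last factor improves to $\max(1,\sqrt n/2)$ (see~\cite{Cassels} and~\cite{MG}).

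Lattices of covolume one form the space $X_n=\SL_n(\RR)/\SL_n(\ZZ)$, which carries an invariant probability measure $\mu_n$. The \emph{Gaussian heuristic} predicts that a lattice drawn from $\mu_n$ has about $t^n\vol(K)$ nonzero points in $tK$, so that short vectors should appear at the scale $t=\vol(K)^{-1/n}$. This prediction raises three successively finer questions about the limit $n\to\infty$.

The first asks whether the heuristic gives the correct size of the successive minima. Here a great deal is known. The mean value formulas of Siegel~\cite{Siegel} and Rogers~\cite{Rogers56} show that $\lambda_1(K,L)$ is asymptotic to $\vol(K)^{-1/n}$ with high probability. S\"odergren~\cite{Sodergren} found the Poisson law of the shortest Euclidean lengths, and Kim~\cite{Kim} extended the analysis to a number of vectors that is linear in $n$ (see also Klartag~\cite{Klartag}). The principle that all the minima are close to the predicted value is in routine use in lattice cryptanalysis~\cite{GN}.

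The second question, the subject of this paper, asks whether the heuristic also gives the length of the shortest \emph{basis}. This does not follow from knowledge of the minima. Conway and Sloane~\cite{CS95} showed that even a lattice generated by its shortest vectors may have no basis among them (see also~\cite{MS}). For a random lattice the difficulty is quantitative: $n$ vectors in general position, each of the predicted Euclidean length, span a sublattice of index $n^{(1/2+o(1))n}$, and we need the index to be one. The closest earlier work known to us is that of Kim and Venkatesh~\cite{KV}. Assuming the Riemann hypothesis, they proved that the number of Siegel-reduced bases of a random lattice is concentrated, but most of those bases are very long. We know of no published estimate that determines the basis length of a random lattice even up to a constant factor.

We answer the second question affirmatively, for all norms at once. We prove (Theorem~\ref{thm:main} and Corollary~\ref{cor:GH}) that for large $n$ and any symmetric convex body $K$ of volume one,
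\[
n^{-1/n}\leq \lambda_1(K,L)\leq b(K,L)\leq \exp\left(\frac{61\log n}{n^{1/3}}\right)
\]
with probability at least $1-5/n$. Thus for most lattices the factor $n/2$ in~\eqref{eq:classical} can be replaced by $1+o(1)$, and $\lambda_n$ by $\lambda_1$.

The proof has two stages. We first \emph{plant} all but $k\approx n^{1/3}$ of the basis vectors: we choose them at random in $K$ and build a random lattice around them. An entropy estimate shows that this barely changes the law of the lattice. (The comparison of a planted model with a uniform one is borrowed from the study of random constraint satisfaction problems~\cite{AC}.) The remaining $k$ vectors must project to a basis of the quotient lattice, and each must have a short lift. We choose them simultaneously, by a second moment argument over a family of matrices in $\SL_k(\ZZ)$. The correlation between two matrices is controlled by the number of small integer relations among their columns, and the family is designed to make such relations rare.

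We give two applications to Voronoi cells. The facet vectors of the Voronoi cell, called the \emph{relevant vectors}, generate the lattice. As far as we know, it is open whether they always contain a basis, and we show that they do for all but a fraction $O(1/n)$ of lattices. Hunkenschr\"oder, Reuland, and Schymura~\cite{HRS} introduced the \emph{compactness constant}, which bounds the coordinates of the relevant vectors in the best possible basis. They proved that it is $O(n^2)$, and that it can be linear in $n$. We show that for a random lattice it has exact order $n$.

The third question asks for the threshold volume at which $K$ begins to contain a basis. Our theorem bounds it above by $\exp(61n^{2/3}\log n)$. In the Appendix we show that for the Euclidean ball it is at least $n^{3/2}/10$. We do not determine the threshold, and we do not decide whether \emph{every} lattice has a basis of relevant vectors.

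\section{Lattices, primitive tuples, and Haar measure}

This section fixes notation and collects the known results that we use.

\subsection{Lattices and bases}

We write $|x|$ for the Euclidean norm, $B^d$ for the unit ball of $\RR^d$, and $\kappa_d$ for its volume. The ball of volume one in $\RR^n$ has radius
\[
r_n=\kappa_n^{-1/n}=(1+o(1))\sqrt{\frac{n}{2\pi e}},
\]
and $\kappa_d\leq (2\pi e/d)^{d/2}$ for all $d$. When $K$ is the Euclidean unit ball we omit it from the notation and write $\lambda_i(L)$ and $b(L)$. The covolume of a lattice $\Ga$ in its linear span is $\det\Ga$, and its Euclidean covering radius is $\cov(\Ga)$.

A tuple of vectors of $L$ is \emph{primitive} if it extends to a basis of $L$. We denote by $\Prim_m(L)$ the set of primitive ordered $m$-tuples. A tuple in $\ZZ^d$ is primitive if and only if it is linearly independent modulo every prime.

\begin{lemma}\label{lem:elementary}
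Let $\Ga$ be a Euclidean lattice of rank $d\geq 2$.
\begin{enumerate}
\item If $\lambda_d(\Ga)\leq \ell$, then $\Ga$ has at most $(2(d+1)\ell)^d/\det\Ga$ vectors of length at most $\ell$.
\item If $\det\Ga=1$ and $\lambda_1(\Ga)\geq 1$, then $b(\Ga)\leq d^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $\cov(\Ga)\leq d\ell/2$. The Voronoi cells of the vectors in question therefore lie in a ball of radius $(d+1)\ell$, and we compare volumes. In (2), Minkowski's second theorem gives $\lambda_d(\Ga)\leq 2^d/\kappa_d\leq d^{d/2}$, and we apply~\eqref{eq:classical}.
\end{proof}

\subsection{Voronoi cells}

The \emph{Voronoi cell} $\Vor(L)$ consists of the points of $\RR^n$ that are at least as close to $0$ as to any other point of $L$. A vector $v\in L$ is \emph{relevant} if the hyperplane $x\cdot v=|v|^2/2$ contains a facet of $\Vor(L)$. By Voronoi's criterion (see~\cite{CS92}), a nonzero $v$ is relevant if and only if $\pm v$ are the only shortest vectors of $v+2L$. Relevant vectors have length at most $2\cov(L)$.

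\begin{definition}[\cite{HRS}]
The \emph{compactness constant} $c(L)$ is the least $c$ for which $L$ has a basis in which every relevant vector has all coordinates in $[-c,c]$.
\end{definition}

Equivalently, $c(L)$ is the minimum of $\max_{i,v}|w_i\cdot v|$ over all bases $w_1,\ldots,w_n$ of the dual lattice $L^*$, where $v$ ranges over the relevant vectors.

\subsection{Random lattices}

A \emph{random lattice} of covolume $\delta$ in a Euclidean space of dimension $d$ is a lattice drawn from $\mu_d$ and multiplied by $\delta^{1/d}$. The covolume is one unless we say otherwise. The measure $\mu_n$ is invariant under $L\mapsto L^*$. For $1\leq m\leq n-1$ we put
\[
\zeta_{n,m}=\zeta(n)\zeta(n-1)\cdots\zeta(n-m+1).
\]

\begin{theorem}[Siegel~\cite{Siegel}, see also~\cite{MR}]\label{thm:Siegel}
Let $n\geq 2$ and $1\leq m\leq n-1$. For nonnegative measurable functions $f$ on $\RR^n$ and $g$ on $(\RR^n)^m$,
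\[
\int_{X_n}\sum_{x\in L\setminus 0}f(x)\,d\mu_n(L)=\int f(x)\,dx,\qquad
\int_{X_n}\sum_{P\in\Prim_m(L)}g(P)\,d\mu_n(L)=\frac1{\zeta_{n,m}}\int g(P)\,dP.
\]
\end{theorem}

In particular,
\begin{equation}
\PP\big(\lambda_1(K,L)\leq t\big)\leq t^n\vol(K).
\label{eq:firstmin}
\end{equation}
The next result is needed only for the application to the compactness constant.

\begin{theorem}[Ordentlich, Regev, and Weiss, a consequence of Theorem 1.2 in~\cite{ORW}]\label{thm:ORW}
A random lattice in $\RR^n$ satisfies $\cov(L)\leq n^{4/n}r_n$ with probability tending to one.
\end{theorem}

\subsection{Extensions of a primitive tuple}\label{subsec:extensions}

Let $P=(b_1,\ldots,b_m)$ be linearly independent vectors of $\RR^n$, and let $k=n-m\geq 1$. Throughout the paper we write
\[
E=\RR b_1+\cdots+\RR b_m,\qquad \La=\ZZ b_1+\cdots+\ZZ b_m,\qquad D=\det\La,\qquad T=E/\La,
\]
and $\pi:\RR^n\to E^\perp$ for the orthogonal projection. A lattice $L\in X_n$ in which $P$ is primitive is determined by two data: the lattice $Q=\pi(L)\subset E^\perp$, of covolume $1/D$, and a homomorphism $Y:Q\to T$. Namely,
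\[
L=\{x+q:\ x\in E,\ q\in Q,\ x\bmod\La=Y(q)\}.
\]
Let $\mu_P$ be the law of $L$ when $Q$ is a random lattice of covolume $1/D$ and, given $Q$, the homomorphism $Y$ is uniform in the torus $\Hom(Q,T)\simeq T^k$. The following form of Siegel's formula is a standard unfolding. A version for $m=1$ is used, for example, in~\cite{Laarhoven}.

\begin{proposition}\label{prop:unfold}
For every nonnegative measurable function $f$,
\[
\int_{X_n}\sum_{P\in\Prim_m(L)}f(P,L)\,d\mu_n(L)=\frac1{\zeta_{n,m}}\int\!\!\int f(P,L)\,d\mu_P(L)\,dP.
\]
\end{proposition}

\begin{proof}
The group $\SL_n(\RR)$ acts transitively on pairs $(P,L)$ with $P\in\Prim_m(L)$. The stabilizer $\SL_k(\RR)\ltimes\RR^{m\times k}$ of $P$ acts transitively on the fiber over $P$, and $\mu_P$ is the unique invariant probability measure on this fiber. Hence both sides are invariant measures on the same homogeneous space. By Theorem~\ref{thm:Siegel} they have the same locally finite marginal in $P$, so they are equal.
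\end{proof}

For $q\in Q\setminus 0$ the point $Y(q)$ is uniform in $T$. Hence, given $P$ and $Q$, the expected number of points of $L\cap K$ lying over $q$ is
\begin{equation}
\frac{s(q)}{D},\qquad\text{where}\quad s(y)=\vol_m\big(K\cap(E+y)\big).
\label{eq:slice}
\end{equation}
If $K$ is a symmetric convex body, then $s$ is even and log-concave, hence nonincreasing along rays from the origin.

\subsection{Rearrangement}

We use the following special case of the Rogers--Brascamp--Lieb--Luttinger inequality.

\begin{theorem}[\cite{Rogers57}, \cite{BLL}]\label{thm:BLL}
Let $K\subset\RR^n$ be a measurable set of finite positive volume. Let $x_1,\ldots,x_d$ be independent and uniform in $K$, and let $y_1,\ldots,y_d$ be independent and uniform in $B^n$. Then for every $z\in\RR^d$,
\[
\PP\Big(\sum z_ix_i\in K\Big)\leq \PP\Big(\sum z_iy_i\in B^n\Big).
\]
\end{theorem}

To compute with the ball we pass to Gaussians. Let $\chi_j$ denote the length of a standard Gaussian vector in $\RR^j$. The first $n$ coordinates of a uniform point of the unit sphere in $\RR^{n+2}$ are uniform in $B^n$. Therefore
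\begin{equation}
\chi_{n+2}\cdot y\ \text{ is a standard Gaussian vector in }\RR^n
\label{eq:gaussian}
\end{equation}
whenever $y$ is uniform in $B^n$ and independent of $\chi_{n+2}$.

\section{Planted lattices and short bases}

In this section we prove the main theorem and derive its consequences for Voronoi cells. We assume throughout that $n$ exceeds a sufficiently large absolute constant, and we set
\[
k=\lceil n^{1/3}\rceil,\qquad m=n-k,\qquad N=n^5.
\]
The letter $K$ denotes a symmetric convex body in $\RR^n$, and $V$ its volume.

\subsection{Integer combinations of random vectors}

We begin by showing that random points of $K$ have very few integer combinations in $K$.

\begin{proposition}\label{prop:combinations}
Let $n/2\leq d\leq n-4$, and let $x_1,\ldots,x_d$ be independent and uniform in $K$. Then
\[
\sum_{z\in\ZZ^d}\PP\Big(\sum z_ix_i\in K\Big)\leq 2n.
\]
\end{proposition}

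\begin{proof}
By Theorem~\ref{thm:BLL} we may assume that $K=B^n$. Write $p(z)=\PP(|\sum z_ix_i|\leq 1)$ for $z\in\RR^d$. The function $y\mapsto\PP(|y+\sum_{i\neq j}z_ix_i|\leq 1)$ is even and log-concave, so it is nonincreasing along rays. Hence $p(z)$ is nonincreasing in each $|z_j|$.

Let $\chi^{(1)},\ldots,\chi^{(d)}$ be independent copies of $\chi_{n+2}$. With probability at least $1/2$ they are all at most $\sqrt{1.1n}$. By monotonicity and~\eqref{eq:gaussian},
\[
\frac12\,p(z)\leq\PP\Big(\Big|\sum z_i\chi^{(i)}x_i\Big|\leq\sqrt{1.1n}\Big)=\PP\big(|z|^2\chi_n^2\leq 1.1n\big).
\]
The Chernoff bound $\PP(\chi_n^2\leq\sigma n)\leq(\sigma e^{1-\sigma})^{n/2}$, valid for $0<\sigma<1$, now gives
\[
p(z)\leq 2\min\left(0.87,\ \frac{3}{|z|^2}\right)^{n/2}\qquad\text{for }|z|^2\geq 2.
\]

The integer vectors with $|z|^2\leq 1$ contribute $2d+1\leq 2n-7$ to the sum. Let $t_0=n/\log^2n$. There are at most $(2d+1)^{t_0}=e^{o(n)}$ integer vectors with $|z|^2\leq t_0$, so those with $2\leq|z|^2\leq t_0$ contribute $o(1)$. For an integer $t>t_0$, the number of $z$ with $|z|^2=t$ is at most
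\[
\kappa_d\big(\sqrt t+\sqrt d/2\big)^d\leq\kappa_d\big(\sqrt t\log n\big)^d\leq\left(\frac{35\,t\log^2n}{n}\right)^{d/2}.
\]
Since $n\leq 2d$ and $n-d\geq 4$, they contribute at most $2(315\log^2n/n)^{d/2}\,t^{-2}$. The sum of this over $t$ is $o(1)$.
\end{proof}

Let $P=(b_1,\ldots,b_m)$ consist of independent uniform points of $K$. They are almost surely linearly independent, and we use the notation of Section~\ref{subsec:extensions}. Proposition~\ref{prop:combinations} with $d=m$, and with $d=m+1$ and the terms having $z_{m+1}=1$, gives
\begin{equation}
\EE\,\#(\La\cap K)\leq 2n,\qquad \EE\int_K\#\big((x+\La)\cap K\big)\,dx\leq 2nV.
\label{eq:overlap}
\end{equation}

\subsection{The planted lattice}

\begin{definition}
The \emph{planted lattice} of $K$ is obtained by choosing $P$ uniformly in $K^m$ and then drawing $L$ from $\mu_P$. We denote the law of $L$ by $\nu$.
\end{definition}

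\begin{proposition}\label{prop:planting}
If $V\geq n^5$, then $|\nu(\mathcal A)-\mu_n(\mathcal A)|\leq 1/n$ for every measurable $\mathcal A\subset X_n$.
\end{proposition}

\begin{proof}
Let $Z(L)$ be the number of primitive $m$-tuples of $L$ contained in $K$. By Proposition~\ref{prop:unfold},
\[
\frac{d\nu}{d\mu_n}(L)=\frac{\zeta_{n,m}Z(L)}{V^m}\leq\zeta_{n,m}\left(\frac{\#(L\cap K)}{V}\right)^m.
\]
We estimate the mean of $\#(L\cap K)$ under $\nu$. The points of $\La$ contribute at most $2n$ by~\eqref{eq:overlap}. By~\eqref{eq:slice}, and Theorem~\ref{thm:Siegel} applied to the lattice $Q$ of covolume $1/D$, the other points contribute $\int s(y)\,dy=V$. Jensen's inequality therefore bounds the relative entropy:
\[
\int\log\frac{d\nu}{d\mu_n}\,d\nu\leq\log\zeta_{n,m}+m\log\left(1+\frac{2n}{V}\right)\leq 2^{1-k}+\frac{2n^2}{V}.
\]
The right-hand side is less than $2/n^2$, and the claim follows from Pinsker's inequality.
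\end{proof}

A vector of $Q$ that is very close to the origin has a lift close to $K$ as soon as its image under $Y$ lies in the image of a central section of $K$. We now bound the measure of this image from below. We write $|S|$ for the Haar probability measure of a subset $S\subset T$.

\begin{proposition}\label{prop:section}
Suppose that $\frac15B^n\subset K\subset nB^n$, and let $S\subset T$ be the image of $E\cap(1+\frac1n)K$. With probability at least $1-2/n$ over the choice of $P$,
\[
|S|\geq\frac{V}{n^{5k}D}.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:overlap} and Markov's inequality, we may assume that $\int_K\#((x+\La)\cap K)\,dx\leq n^2V$. Let $K'=\{x\in K:|\pi(x)|\leq\frac1{5n}\}$. The function $s$ is supported in the ball of radius $n$ and is nonincreasing along rays. Rescaling its argument by $5n^2$, we find that $\vol(K')\geq(5n^2)^{-k}V$.

Let $\overline{K'}$ be the image of $K'$ in $\RR^n/\La=T\times E^\perp$, and let $w$ be the function on $\overline{K'}$ that counts preimages in $K'$. Then $\int w=\vol(K')$ and $\int w^2\leq n^2V$. By the Cauchy--Schwarz inequality,
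\[
\vol\big(\overline{K'}\big)\geq\frac{\vol(K')^2}{n^2V}\geq\frac{V}{n^{5k}}.
\]
If $x\in K'$, then $\pi(x)\in\frac1nK$, so $x-\pi(x)\in E\cap(1+\frac1n)K$. Hence $\overline{K'}$ lies in the product of $S$ with a ball of radius $\frac1{5n}$ in $E^\perp$. This product has volume at most $D|S|$.
\end{proof}

\subsection{A family of unimodular matrices}

For fixed $k$, the number of matrices in $\SL_k(\ZZ)$ with entries at most $H$ has order $H^{k(k-1)}$ (see~\cite{DRS}). We need a family of about this size, with estimates that are uniform in $k$, in which no system of small combinations of the columns takes any one value too often. Call an integer vector or matrix \emph{small} if its entries lie in $[-N,N]$.

\begin{proposition}\label{prop:family}
For every integer $H\geq N$ there is a nonempty finite set $\cU\subset\SL_k(\ZZ)$ of matrices whose columns have length at most $N^{3k}H$, with the following property. Let $U$ be uniform in $\cU$, let $\Xi$ be a small $k\times\rho$ matrix of rank $\rho\geq 1$, and let $W$ be any $k\times\rho$ matrix. Then
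\begin{align}
\PP(U\Xi=W)&\leq 10H^{-k(\rho-1)},\label{eq:crude}\\
\PP(U\Xi=W)&\leq N^{5k^2}H^{-k\rho}\qquad\text{if }\rho\leq k/2.\label{eq:fine}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: the first $k-1$ columns.} Call a tuple $u_1,\ldots,u_{k-1}\in\{1,\ldots,H\}^k$ \emph{good} if it is primitive in $\ZZ^k$ and spans a lattice of covolume at least $(H/N)^{k-1}$. We claim that a uniformly random tuple is good with probability at least $1/10$.

Given $u_1,\ldots,u_{i-1}$, choose a unit vector $e$ orthogonal to them. One of its coordinates is at least $k^{-1/2}$ in absolute value, so
\[
\PP(|e\cdot u_i|\leq H/N)\leq 2\sqrt k/N+1/H.
\]
Summing over $i$, we see that the covolume condition fails with probability $o(1)$.

Next, let $p\leq H$ be a prime and put $\alpha_p=1/p+1/H$. A subspace of $\FF_p^k$ of codimension $j$ contains the reduction of $u_i$ with probability at most $\alpha_p^j$. The tuple is therefore dependent modulo $p$ with probability at most $\sum_{j\geq2}\alpha_p^j$. As $H\to\infty$, the sum of these bounds over $p\leq H$ tends to $\sum_p\frac1{p(p-1)}<0.78$.

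For the primes $p>H$ we use the fact that a nonzero minor has few large prime factors, as in the sieve arguments of~\cite{Ekedahl} and~\cite{NW}. Every minor is at most $H^{2k}$ in absolute value, so a nonzero one has at most $2k$ prime factors greater than $H$. Suppose that $u_1,\ldots,u_{i-1}$ are independent modulo every prime $p>H$, where $i\leq k-1$. Choose a set $R$ of $i-1$ rows on which they have a nonzero minor $\delta$, and choose two further rows $a$ and $a'$. Let $\delta_a$ and $\delta_{a'}$ be the minors of $u_1,\ldots,u_i$ on the rows $R\cup\{a\}$ and $R\cup\{a'\}$. Suppose that $u_i$ falls into the span of its predecessors modulo some $p>H$. There are three cases.
\begin{itemize}
\item The prime $p$ divides $\delta$. There are at most $2k$ such primes, and each contributes probability at most $1/H$.
\item The minor $\delta_a$ is zero. This has probability at most $1/H$.
\item The minor $\delta_a$ is nonzero, and $p$ divides $\delta_a$ and $\delta_{a'}$ but not $\delta$. The $a'$-th coordinate of $u_i$ does not occur in $\delta_a$, and it occurs in $\delta_{a'}$ with coefficient $\pm\delta$. Conditioning on the other coordinates leaves at most $2k$ candidates for $p$, and each contributes probability at most $1/H$.
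\end{itemize}
The primes $p>H$ thus contribute at most $k(4k+1)/H=o(1)$ in total, which proves the claim.

\smallskip
\emph{Step 2: the last column.} Fix a good tuple. The vectors $u_k\in\ZZ^k$ that complete it to a matrix $U\in\SL_k(\ZZ)$ are
\[
u_k=h+\sum_{i<k}\theta_iu_i,\qquad\theta\in\theta^0+\ZZ^{k-1}.
\]
Here $\theta^0\in[0,1)^{k-1}$ is fixed, and $h$ is a fixed vector orthogonal to the tuple, whose length is the inverse of the covolume. Put $\omega=(-\theta_1,\ldots,-\theta_{k-1},1)$, so that
\begin{equation}
U\omega=h,\qquad |h|\leq(N/H)^{k-1}.
\label{eq:omega}
\end{equation}

A \emph{pattern} is a pair $(\Xi,I)$, where $\Xi$ is a small $k\times\rho$ matrix with $1\leq\rho\leq k/2$, and $I$ is a set of $\rho$ rows, including the last row, on which $\Xi$ has a nonzero minor $\Delta$. There are at most $k2^k(2N+1)^{k^2/2}<N^{k^2}$ patterns. Given a pattern, let $J=\{1,\ldots,k\}\setminus I$, and for $j\in J$ define the linear form
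\[
c_j(x)=\det\big(\Xi,\ (e_i)_{i\in J\setminus j},\ x\big),
\]
where the $e_i$ are the standard basis vectors. It vanishes on $e_i$ for $i\in J\setminus j$, and $c_j(e_j)=\pm\Delta$.

Choose $\theta$ uniformly in $\theta^0+\{0,\ldots,N^{2k}-1\}^{k-1}$. Once the $\theta_i$ with $i\in I\setminus k$ are fixed, $c_j(\omega)$ depends only on $\theta_j$, and $|c_j(\omega)|<1/2$ for at most one value of $\theta_j$. Since $\#J\geq k/2$, this inequality holds for all $j\in J$ with probability at most $N^{-k^2}$. We can therefore fix a value of $\theta$ such that
\begin{equation}
\text{for every pattern there is a }j\in J\text{ with }|c_j(\omega)|\geq1/2.
\label{eq:generic}
\end{equation}
Let $\cU$ consist of the resulting matrices, one for each good tuple. Then $\#\cU\geq H^{k(k-1)}/10$, and every column has length at most $1+k^{3/2}N^{2k}H\leq N^{3k}H$.

\smallskip
\emph{Step 3: counting solutions.} The equation $U\Xi=W$ prescribes $Ux$ for all $x$ in the column space of $\Xi$. The vectors $x$ in this space with $x_k=0$ form a subspace of dimension at least $\rho-1$. Hence some $\rho-1$ of the columns $u_1,\ldots,u_{k-1}$ are determined by the others, and~\eqref{eq:crude} follows. If the last row of $\Xi$ is zero, then $\rho$ columns are determined, and~\eqref{eq:fine} follows as well.

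It remains to treat the case where $\rho\leq k/2$ and the last row of $\Xi$ is nonzero. Choose $I$ so that $(\Xi,I)$ is a pattern. A solution $U$ is determined by its columns $u_i$ with $i\in J$, and these lie in $\{1,\ldots,H\}^k$. Assign to each solution an index $j$ as in~\eqref{eq:generic}. There are at most $kH^{k(k-\rho-1)}$ choices for $j$ and the columns $(u_i)_{i\in J\setminus j}$. We fix a choice that arises from some solution, and count the possible $u_j$.

Define $v\in\ZZ^k$ by
\[
v\cdot y=\det\big(W,\ (u_i)_{i\in J\setminus j},\ y\big).
\]
Every solution $U$ under consideration satisfies $v\cdot Ux=c_j(x)$ for all $x$, because $\det U=1$. Taking $x=e_j$ shows that $v\cdot u_j=\pm\Delta$, with a sign that does not depend on $U$. Taking $x=\omega$ and using~\eqref{eq:omega} shows that $|v|\geq\frac12(H/N)^{k-1}$. The greatest common divisor of the entries of $v$ divides $\Delta$, and $|\Delta|\leq N^k$. Hence the lattice $\Ga=v^\perp\cap\ZZ^k$ satisfies
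\[
\det\Ga\geq\frac{|v|}{|\Delta|}\geq\frac{(H/N)^{k-1}}{2N^k}.
\]
The columns of $W$ and the $u_i$ with $i\in J\setminus j$ are $k-1$ independent vectors of $\Ga$, of length at most $\ell=N^{4k}H$. Any two possible values of $u_j$ differ by a vector of $\Ga$ of length at most $\ell$. By Lemma~\ref{lem:elementary}(1), the number of possible values is at most
\[
\frac{(2k\ell)^{k-1}}{\det\Ga}\leq 2N^k\big(2kN^{4k+1}\big)^{k-1}\leq N^{4k^2}.
\]
Multiplying by $kH^{k(k-\rho-1)}$ and dividing by $\#\cU$, we obtain~\eqref{eq:fine}.
\end{proof}

\subsection{The second moment}

We now let the family $\cU$ act on a random point of a torus. We regard $Y\in(\RR^m/\ZZ^m)^k$ as an $m\times k$ matrix, so that $Yu\in\RR^m/\ZZ^m$ is defined for $u\in\ZZ^k$.

\begin{proposition}\label{prop:variance}
Let $H$ be an integer with $N\leq H\leq N^{k^2}$, and let $\cU$ be as in Proposition~\ref{prop:family}. Let $\phi$ be a trigonometric polynomial on $\RR^m/\ZZ^m$ with frequencies in $[-N,N]^m$, such that
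\[
\int\phi=1,\qquad 0\leq\phi\leq M:=H^kN^{-7k^2}.
\]
If $Y$ is uniform, then the random variable
\[
F=\frac1{\#\cU}\sum_{U\in\cU}\ \prod_{i=1}^k\phi(Yu_i),
\]
where $u_1,\ldots,u_k$ are the columns of $U$, satisfies $\EE F=1$ and $\Var F\leq1/N$.
\end{proposition}

\begin{proof}
For each $U\in\SL_k(\ZZ)$ the point $YU$ is uniform, so $\EE F=1$.

For $U,U'\in\cU$, a \emph{small relation} is a pair of small vectors $(\xi,\xi')$ with $U\xi=U'\xi'$. Let $\rho(U,U')$ be the dimension of the real span of the small relations. The projection $(\xi,\xi')\mapsto\xi$ is injective on this span, so $\rho(U,U')\leq k$. We claim that
\begin{equation}
\EE\Big[\prod_{i=1}^k\phi(Yu_i)\prod_{j=1}^k\phi(Yu'_j)\Big]\leq M^{\rho(U,U')}.
\label{eq:correlation}
\end{equation}
Choose a set $I$ of $\rho(U,U')$ indices such that an element of the span is determined by its coordinates $\xi_i$ with $i\in I$. We bound the factors $\phi(Yu_i)$ with $i\in I$ by $M$, and expand the remaining factors in Fourier series. A term with frequencies $\eta_i\in\ZZ^m$ for $i\notin I$, and $\eta'_j\in\ZZ^m$ for $1\leq j\leq k$, has mean zero unless
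\[
\sum_{i\notin I}\eta_iu_i^{\mathsf T}+\sum_j\eta'_j(u_j')^{\mathsf T}=0.
\]
Each row of this matrix equation is a small relation whose coordinates in $I$ vanish, and such a relation is zero. Hence only the constant term survives. It equals one, which proves~\eqref{eq:correlation}.

Now let $U$ and $U'$ be independent and uniform in $\cU$. If $\rho(U,U')=\rho\geq1$, then $U\Xi=U'\Xi'$ for some small $k\times\rho$ matrices $\Xi$ and $\Xi'$, with $\Xi$ of rank $\rho$. There are at most $(2N+1)^{2k\rho}\leq N^{3k\rho}$ such pairs of matrices. For each of them we condition on $U'$ and apply Proposition~\ref{prop:family}. Put
\[
\gamma=N^{3k}MH^{-k}\leq N^{-6k^2}\leq H^{-6}.
\]
Then~\eqref{eq:fine} and~\eqref{eq:crude} give
\[
\EE F^2\leq1+\sum_{1\leq\rho\leq k/2}N^{5k^2}\gamma^\rho+\sum_{k/2<\rho\leq k}10H^k\gamma^\rho\leq1+kN^{-k^2}+10kH^{-2k}\leq1+\frac1N.\qedhere
\]
\end{proof}

\subsection{Short bases}

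We can now prove our main result.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$, every symmetric convex body in $\RR^n$ of volume at least $\exp(61n^{2/3}\log n)$ contains a basis of a random lattice with probability at least $1-4/n$.
\end{theorem}

\begin{proof}
Put $V=n^{60k^2}$, so that $(1+\frac3n)^nV\leq\exp(61n^{2/3}\log n)$. It is enough to show that if $\vol(K)=V$, then $(1+\frac3n)K$ contains a basis with probability at least $1-4/n$. By Proposition~\ref{prop:planting}, it suffices to prove this for the planted lattice of $K$, with probability at least $1-3/n$.

Since $\mu_n$ is invariant under $\SL_n(\RR)$, John's theorem allows us to assume from the outset that $tB^n\subset K\subset t\sqrt nB^n$ for some $t>0$. Comparing volumes gives $t\leq V^{1/n}r_n\leq t\sqrt n$. As $V^{1/n}\to1$, it follows that
\[
\tfrac15B^n\subset K\subset nB^n.
\]

Let $P$, $Q$, and $Y$ be the data of the planted lattice $L$. By Proposition~\ref{prop:section}, outside an event of probability $2/n$ the image $S\subset T$ of $E\cap(1+\frac1n)K$ satisfies
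\begin{equation}
1\geq|S|\geq\frac{V}{n^{5k}D}.
\label{eq:S}
\end{equation}
By~\eqref{eq:firstmin} and Lemma~\ref{lem:elementary}(2), outside a further event of probability $\kappa_k\leq n^{-2}$ the lattice $Q$ has a basis $v_1,\ldots,v_k$ with
\[
|v_j|\leq n^kD^{-1/k}.
\]
We fix $P$ and $Q$ with these properties. The basis $P$ of $\La$ identifies $T$ with $\RR^m/\ZZ^m$, and the basis $(v_j)$ identifies $Y$ with a uniform point of $(\RR^m/\ZZ^m)^k$.

Set $H=\lfloor D^{1/k}N^{-4k}\rfloor$. By~\eqref{eq:S} we have $D^{1/k}\geq n^{60k-5}$, so $H\geq N$. By Hadamard's inequality $D\leq n^n$, so $H\leq n^{n/k}\leq N^{k^2}$. Moreover, $H^k\geq2^{-k}n^{-20k^2}D$, and therefore
\begin{equation}
\frac1{|S|}\leq\frac{n^{5k}D}{V}\leq\frac{n^{21k^2}H^k}{V}\leq H^kN^{-7k^2}.
\label{eq:sup}
\end{equation}

Let $\phi$ be the convolution of $|S|^{-1}\mathbf 1_S$ with the product of $m$ Fej\'er kernels of degree $N$. By~\eqref{eq:sup}, it satisfies the hypotheses of Proposition~\ref{prop:variance}. One Fej\'er kernel has mass at most $1/(2N\delta)$ outside $[-\delta,\delta]$, so the product has mass at most $n^{-2}$ outside the cube $[-n^{-2},n^{-2}]^m$. Since the vectors of $P$ lie in $K$, this cube corresponds to a subset of $E\cap\frac1nK$. Hence the image $S^+\subset T$ of $E\cap(1+\frac2n)K$ satisfies
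\[
\int_{T\setminus S^+}\phi\leq n^{-2}.
\]

Let $F$ be as in Proposition~\ref{prop:variance}, and let $F'$ be the contribution to $F$ of those $U$ for which $Yu_i\notin S^+$ for some $i$. Then $\EE F'\leq kn^{-2}$. By the inequalities of Chebyshev and Markov, $F>1/2>F'$ outside an event of probability $4/N+2kn^{-2}$. When this holds, there is a matrix $U\in\cU$ with $Yu_i\in S^+$ for all $i$.

The vectors $q_i=\sum_jU_{ji}v_j$ form a basis of $Q$, and
\[
|q_i|\leq\sqrt k\,N^{3k}H\cdot n^kD^{-1/k}\leq\sqrt k\,n^kN^{-k}\leq\frac1{5n},
\]
so $q_i\in\frac1nK$. Since $Y(q_i)=Yu_i\in S^+$, there is a point $x_i\in E\cap(1+\frac2n)K$ with $x_i+q_i\in L$. The vectors $x_i+q_i$, together with $P$, form a basis of $L$ contained in $(1+\frac3n)K$. The total probability of the excluded events is less than $3/n$.
\end{proof}

Combining Theorem~\ref{thm:main} with~\eqref{eq:firstmin}, we obtain the Gaussian heuristic for bases.

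\begin{corollary}\label{cor:GH}
Let $n$ be sufficiently large and let $K\subset\RR^n$ be a symmetric convex body. With probability at least $1-5/n$, a random lattice $L$ satisfies
\[
n^{-1/n}\vol(K)^{-1/n}\leq\lambda_1(K,L)\leq b(K,L)\leq\exp\left(\frac{61\log n}{n^{1/3}}\right)\vol(K)^{-1/n}.
\]
\end{corollary}

\subsection{The Voronoi cell of a random lattice}

We end with the two applications. The first depends on the sharp constant in Corollary~\ref{cor:GH}, since the argument needs $b(L)<\sqrt2\,\lambda_1(L)$.

\begin{corollary}
For sufficiently large $n$, a random lattice in $\RR^n$ has a basis of relevant vectors with probability at least $1-5/n$.
\end{corollary}

\begin{proof}
Suppose that $v\in L\setminus0$ is not relevant. By Voronoi's criterion, there is an $x\in L\setminus\{0,v\}$ with $|v-2x|\leq|v|$. Then
\[
2\lambda_1(L)^2\leq|x|^2+|v-x|^2=\frac{|v|^2+|v-2x|^2}{2}\leq|v|^2.
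\]
Thus every nonzero vector shorter than $\sqrt2\,\lambda_1(L)$ is relevant, and Corollary~\ref{cor:GH} provides a basis of such vectors.
\end{proof}

\begin{corollary}
With probability tending to one, the compactness constant of a random lattice in $\RR^n$ satisfies
\[
(1-o(1))\frac{n}{4\pi e}\leq c(L)\leq(1+o(1))\frac{n}{\pi e}.
\]
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:GH}, applied to $L$ and $L^*$, we may assume that $\lambda_1(L)$, $\lambda_1(L^*)$, and $b(L^*)$ are all $(1+o(1))r_n$. By Theorem~\ref{thm:ORW}, we may also assume that $\cov(L)\leq(1+o(1))r_n$. Pairing a shortest basis of $L^*$ with the relevant vectors gives
\[
c(L)\leq2\cov(L)\,b(L^*)\leq(2+o(1))r_n^2.
\]
For the lower bound, let $w\in L^*\setminus0$. The ray through $w$ leaves $\Vor(L)$ at distance $t\leq\cov(L)$ from the origin, through the facet of some relevant vector $v$. Then $t\,(w\cdot v)/|w|=|v|^2/2$, so
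\[
w\cdot v\geq\frac{\lambda_1(L^*)\lambda_1(L)^2}{2\cov(L)}\geq\left(\frac12-o(1)\right)r_n^2.
\]
Since $r_n^2=(1+o(1))\,n/(2\pi e)$, this proves both inequalities.
\end{proof}

\section*{Appendix: a lower bound for the threshold}

We show that a Euclidean ball of volume $V=n^{3/2}/10$, centered at the origin, contains a basis of a random lattice with probability tending to zero. Such a ball contains on average far more than $n$ pairs $\pm v$ of lattice vectors.

Let $R$ be the radius of the ball. We count ordered bases using Proposition~\ref{prop:unfold} with $m=n-1$. The last vector of a basis lies over one of the two generators of $Q$. By~\eqref{eq:slice}, the expected number of choices for it is at most $2\kappa_{n-1}R^{n-1}/D$. Hence the expected number of ordered bases in the ball is at most
\[
2\kappa_{n-1}V^{n-1}\,\EE\big[D_0^{-1}\big],
\]
where $D_0$ is the covolume of the lattice spanned by $n-1$ independent uniform points of $B^n$.

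The corresponding covolume for standard Gaussian vectors is a product $\chi_2\chi_3\cdots\chi_n$ of independent factors. By~\eqref{eq:gaussian}, it also has the law of the product of $D_0$ with $n-1$ independent copies of $\chi_{n+2}$. We have
\[
\EE\big[\chi_j^{-1}\big]=\frac{\Gamma((j-1)/2)}{\sqrt2\,\Gamma(j/2)},\qquad\EE\big[\chi_{n+2}^{-1}\big]\geq(n+2)^{-1/2},
\]
and therefore
\[
\EE\big[D_0^{-1}\big]\leq\left(\frac{n+2}{2}\right)^{(n-1)/2}\frac{\sqrt\pi}{\Gamma(n/2)}=n^{O(1)}e^{n/2}.
\]
A single basis in the ball yields $2^nn!\geq(2n/e)^n$ ordered bases by permutations and changes of sign. Since $\kappa_{n-1}=n^{O(1)}(2\pi e/n)^{n/2}$, the probability that the ball contains a basis is at most
\[
n^{O(1)}\left(e^2\sqrt{\frac\pi2}\cdot\frac{V}{n^{3/2}}\right)^n\leq n^{O(1)}\,0.93^n.
\]
Together with Corollary~\ref{cor:GH}, this shows that with probability tending to one
\[
\frac{3\log n}{2n}-\frac3n\leq\log\frac{b(L)}{r_n}\leq\frac{61\log n}{n^{1/3}}.
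\]

\end{document}
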